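\documentclass[twocolumn,aps,prl]{revtex4-1}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Minimal atom loss for cooling the phonons of a Bose gas to the ground state by quantum feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many atoms a weakly interacting Bose gas must lose if a Bogoliubov mode is to be cooled by detecting the lost atoms and applying a feedback potential. We work in the linearized theory, with uniform one-body losses. For a homogeneous gas at fixed coupling constant, the lowest occupation compatible with a given loss is obtained in closed form. The optimization covers the time dependence of the loss rate, all measurements on the lost atoms, and all feedback displacements. The ground state can be reached, exactly and in finite time, if and only if the lost fraction is at least $4S/(1+S)$, where $S$ is the initial zero-temperature structure factor of the mode. This fraction vanishes for long-wavelength phonons. Two outcoupling pulses attain the bound, and a constant loss rate can reset a whole band of modes. For a trapped gas whose density profile is held fixed, we find the optimum for all modes simultaneously.
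\end{abstract}

\maketitle

In~\cite{schemmer2017}, Schemmer \emph{et al.} proposed to cool a one-dimensional quasi-condensate by recording where and when atoms leave it. They showed that each Bogoliubov mode tends to a coherent state, which a feedback potential can bring to the ground state. For phonons, however, the cost is very high. Let $K=\hbar\omega_k/\epsilon_k$ be the ratio of the mode energy to the free-particle energy $\epsilon_k=\hbar^2k^2/2m$. It is the inverse of the structure factor $S$, and it is large for phonons. With a fixed coupling constant $g$, that scheme never brings phonons to the quantum regime. If $g$ is increased as $1/f$, where $f$ is the fraction of atoms that remain, the rate equation of~\cite{schemmer2017} for the occupation is $\dot n=-\Gamma n(n+1)/K$, with $\Gamma$ the loss rate. It integrates to
\begin{equation}
\frac{n}{n+1}=f^{1/K}\,\frac{n_0}{n_0+1}.
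\label{eq.old}
\end{equation}
When a hot mode reaches $n\sim1$, the remaining fraction is thus exponentially small in $K$.

Other studies of cooling by losses have dealt with unrecorded losses~\cite{grisins,rauer,johnson}, including few-body losses and trapped gases~\cite{henkel,threebody,asymptotic}. There the phonon temperature stays of the order of the interaction energy per atom. Feedback cooling of condensates has mostly been developed with a different probe, namely dispersive imaging. Occupations below one are predicted~\cite{wade,mehdi}, and the damping of three collective modes has been observed~\cite{thomas}. For a generic oscillator, the choice of the monitored quadrature has been optimized within continuous Gaussian measurements~\cite{wiseman,sabbagh}. To our knowledge, the smallest loss that permits cooling by feedback has not been determined.

In this paper, we solve this problem within the linearized model of~\cite{schemmer2017}, allowing the lost atoms to interfere before they are counted. At fixed $g$, the ground state can be prepared if and only if the lost fraction is at least $4/(K+1)$, with $K$ evaluated at the initial density. Phonons can therefore be cooled while almost all the atoms are kept, and the ground state is reached exactly rather than asymptotically. For smaller losses we give the optimal replacement of Eq.~(\ref{eq.old}). We also treat an imperfect detector, and the inhomogeneous gas, which was left open in~\cite{schemmer2017}.

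Several of our tools come from other fields. Cooling by two measurements a quarter period apart was proposed in optomechanics~\cite{vanner}. Our joint measurement is the Bell measurement of continuous-variable teleportation~\cite{braunstein,hofer}. That a measurement on the environment can purify a system once the evolution is entanglement breaking is familiar in quantum information~\cite{koashi,holevo}, and the lower bound adapts the Einstein--Podolsky--Rosen variance method used for the entanglement of formation~\cite{giedke,ivan,adesso}. The derivations below do not rely on the results of these works.

\paragraph{Linearized description of the gas and of the lost atoms.}
We start with a homogeneous gas with periodic boundary conditions and constant $g>0$. Atoms are removed during $0\le t\le\tau$ at a uniform rate $\Gamma(t)$, which we call the schedule. It is chosen before the run and may contain short pulses. The mean density is $\rho(t)=f(t)\rho(0)$, with $\dot f=-\Gamma f$. We write $f=f(\tau)$, and $\ell=1-f$ for the lost fraction, with $0<\ell<1$.

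Let $\delta\rho_k$ and $\theta_k$ be the components of the density and of the phase on a normalized standing wave. In terms of $x=\delta\rho_k/\sqrt{2\rho}$ and $p=\sqrt{2\rho}\,\theta_k$, the Bogoliubov Hamiltonian of this mode is~\cite{mora}
\begin{equation}
H=\frac{\epsilon_k}{2}\left(K^2x^2+p^2\right),\qquad K^2=1+\frac{2g\rho(t)}{\epsilon_k}.
\label{eq.H}
\end{equation}
Atoms and quasiparticles are annihilated, respectively, by
\begin{equation}
a=\frac{x+ip}{\sqrt2},\qquad b=\frac{Kx+ip}{\sqrt{2K}}.
\end{equation}
The losses are described by the input-output equations~\cite{gardiner}
\begin{equation}
\begin{aligned}
\dot a&=\frac{i}{\hbar}[H,a]-\frac{\Gamma}{2}a+\sqrt\Gamma\,a_{\rm in},\\
a_{\rm out}&=\sqrt\Gamma\,a-a_{\rm in},
\end{aligned}
\label{eq.io}
\end{equation}
where $a_{\rm in}(t)$ is in the vacuum and $a_{\rm out}(t)$ is the field of the lost atoms. Recording the positions of the losses, as in~\cite{schemmer2017}, measures $a_{\rm out}+a_{\rm out}^\dagger$. The evolution is a linear canonical transformation. We will often use the following consequence: a linear combination of the initial and input operators that commutes with all the final operators of the gas is an operator of the lost atoms alone.

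A \emph{protocol} consists of a schedule, a measurement on the lost atoms, and a feedback law. The measurement is arbitrary. It may be adaptive or non-Gaussian, use auxiliary modes, and act jointly on atoms lost at different times. The feedback is a Hamiltonian linear in $x$ and $p$, with coefficients that depend in any way on the results already obtained. A weak lattice potential provides a term linear in $x$, and two kicks a quarter period apart then produce any displacement of $b$. We denote by $n$ the final value of $\langle b^\dagger b\rangle$, averaged over all results, without postselection.

Let $K_0$ and $K_\tau$ be the initial and final values of $K$, and let
\begin{equation}
\delta=K_0-K_\tau,\qquad \Sigma=K_0+K_\tau .
\end{equation}
Eq.~(\ref{eq.H}) gives
\begin{equation}
f=\frac{K_\tau^2-1}{K_0^2-1},\qquad \ell=\frac{\delta\,\Sigma}{K_0^2-1}.
\label{eq.f}
\end{equation}

\paragraph{Noise added by the losses.}
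Without feedback, the final quasiparticle operator $b$ is related to the initial one $b_0$ by
\begin{equation}
b=\sqrt f\,(\mu b_0+\kappa b_0^\dagger)+B,\qquad |\mu|^2-|\kappa|^2=1 .
\label{eq.map}
\end{equation}
Here $\kappa$ accounts for the non-adiabatic change of $K$. The noise $B$ is linear in the input field, and $[B,B^\dagger]=\ell$.

The moments of $B$ can be found without solving Eq.~(\ref{eq.io}). With $\Omega=\epsilon_k/\hbar$, the quantities $\sigma_{xx}=2\langle x^2\rangle$, $\sigma_{pp}=2\langle p^2\rangle$ and $\sigma_{xp}=\langle xp+px\rangle$ obey
\begin{equation}
\begin{aligned}
\dot\sigma_{xx}&=2\Omega\sigma_{xp}-\Gamma(\sigma_{xx}-1),\\
\dot\sigma_{pp}&=-2\Omega K^2\sigma_{xp}-\Gamma(\sigma_{pp}-1),\\
\dot\sigma_{xp}&=\Omega(\sigma_{pp}-K^2\sigma_{xx})-\Gamma\sigma_{xp}.
\end{aligned}
\end{equation}
Since $K^2-1$ decays at the rate $\Gamma$, one exact solution, for every schedule, is
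\begin{equation}
\sigma_{xx}=1,\qquad\sigma_{pp}=K^2(t),\qquad\sigma_{xp}=0 .
\label{eq.special}
\end{equation}
This is the thermal state with $\langle b^\dagger b\rangle=(K-1)/2$ and $\langle b^2\rangle=0$. For phonons its temperature is the asymptotic value $k_BT=g\rho$ of~\cite{grisins}. Its density fluctuations are Poissonian, and in this case the positions of the losses drop out of the conditional evolution derived in~\cite{schemmer2017}. This explains why that scheme stalls at constant $g$: the useful information is then carried by the phase of the lost atoms.

Inserting this solution in Eq.~(\ref{eq.map}) gives
\begin{align*}
\frac{K_\tau-1}{2}&=f\,\frac{K_0-1}{2}+fK_0|\kappa|^2+\langle B^\dagger B\rangle,\\
0&=fK_0\mu\kappa+\langle B^2\rangle .
\end{align*}
The noise does not depend on the initial state. We therefore have, for every schedule,
\begin{equation}
\begin{aligned}
A&\equiv\langle B^\dagger B\rangle=\ell V^2-fK_0|\kappa|^2,\\
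M&\equiv\langle B^2\rangle=-fK_0\mu\kappa,
\end{aligned}
\label{eq.noise}
\end{equation}
where we used Eq.~(\ref{eq.f}) and introduced the positive numbers $U$ and $V$ by
\begin{equation}
\begin{aligned}
V^2&=\frac{(K_0-1)(K_\tau-1)}{2\Sigma},\\
U^2&=1+V^2=\frac{(K_0+1)(K_\tau+1)}{2\Sigma}.
\end{aligned}
\label{eq.UV}
\end{equation}
At a given lost fraction, the schedule thus enters only through $\mu$ and $\kappa$. This is what makes an exact optimization possible.

\paragraph{Lower bound on the final occupation.}
The noise $B$ is the back action of the losses, and a small back action limits what can be learned from the lost atoms. Appendix~A makes this quantitative. Assume that the mode is initially thermal, with occupation $n_0>0$, and that $A\le\ell V^2-f|\kappa|^2/n_0$. Then every measurement and every feedback law give
\begin{equation}
\frac{n}{n+1}\ \ge\ w^2\,\frac{n_0}{n_0+1},
\label{eq.bound}
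\end{equation}
with
\begin{equation}
w=\max\left(0,\ \frac{\sqrt f\,U-V}{U-\sqrt f\,V}\right).
\label{eq.w}
\end{equation}
By Eq.~(\ref{eq.noise}), the assumption on $A$ holds for all schedules as soon as $n_0\ge1/K_0$, and in particular for $n_0\ge1$.

Eqs.~(\ref{eq.f}) and (\ref{eq.UV}) give $\sqrt f\,U=V(K_\tau+1)/(K_0-1)$ and $\sqrt f\,V=U(K_\tau-1)/(K_0+1)$. Hence
\begin{equation}
w=\sqrt{\frac{(K_\tau-1)(K_0+1)}{(K_\tau+1)(K_0-1)}}\ \frac{2-\delta}{2+\delta}
\qquad(\delta\le2),
\label{eq.main}
\end{equation}
and $w=0$ for $\delta\ge2$. The ground state cannot be reached until the losses have lowered the mode energy by $2\epsilon_k$. According to Eq.~(\ref{eq.f}), this requires
\begin{equation}
\ell\ \ge\ \ell_*=\frac{4}{K_0+1},
\label{eq.threshold}
\end{equation}
which is possible only for $K_0>3$. Condition~(\ref{eq.threshold}) is necessary for any $n_0>0$. Indeed, a protocol that sends one such thermal state to the ground state does so for each Fock state, and hence for all thermal states.

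\paragraph{Reaching the bound: joint measurement of the lost atoms.}
We first need a schedule with $\kappa=0$. A standard shortcut to adiabaticity~\cite{sta} provides one. A first short pulse lowers $K$ from $K_0$ to $K_1=\sqrt{K_0K_\tau}$. The gas then evolves for a quarter period, $\pi/(2K_1\Omega)$, after which a second pulse lowers $K$ to $K_\tau$. The free evolution maps $(x,p)$ to $(p/K_1,-K_1x)$, so that $\mu=-i$ and $\kappa=0$.

Now let $\kappa=0$, and absorb the phase $\mu$ in $b_0$. Since $A=\ell V^2$ and $M=0$, separating the annihilation and creation parts of $B$ gives
\begin{equation}
b=\sqrt f\,b_0+\sqrt\ell\,(U\alpha+V\beta^\dagger),
\label{eq.normal}
\end{equation}
where $\alpha$ and $\beta$ are two orthonormal modes of the input vacuum. The operators
\begin{equation}
\begin{aligned}
E&=\sqrt\ell\,b_0-\sqrt f\,(U\alpha+V\beta^\dagger),\\
D&=U\beta+V\alpha^\dagger
\end{aligned}
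\label{eq.ED}
\end{equation}
are two independent bosonic modes. They commute with $b$ and $b^\dagger$, so they belong to the lost atoms. For real $q$, the operator $O=q(E+D^\dagger)$ commutes with its adjoint, and its real and imaginary parts can be measured together. We measure $O$ and displace $b$ by minus the result. The final occupation is
\begin{align}
n&=\langle(b-O)^\dagger(b-O)\rangle\nonumber\\
&=(\sqrt f-q\sqrt\ell)^2n_0+\big[\sqrt\ell\,V-q(U-\sqrt f\,V)\big]^2 ,
\end{align}
and its minimum over $q$ is
\begin{equation}
n=\frac{n_0(\sqrt f\,U-V)^2}{\ell n_0+(U-\sqrt f\,V)^2}.
\label{eq.ach}
\end{equation}
Since $(U-\sqrt fV)^2-(\sqrt fU-V)^2=\ell$, this is Eq.~(\ref{eq.bound}) with equality whenever $V\le\sqrt f\,U$, that is for $\delta\le2$.

For $\delta\ge2$ we use a second construction, which does not require $\kappa=0$. Write $B=\tilde\alpha+\tilde\beta^\dagger$, where $\tilde\alpha$ and $\tilde\beta$ are combinations of input annihilation operators. Then $[\tilde\beta,\tilde\beta^\dagger]=A$, $[\tilde\alpha,\tilde\alpha^\dagger]=A+\ell$ and $[\tilde\alpha,\tilde\beta^\dagger]=M$. Note that $A>0$, because $A=0$ would imply $M=0$, then $\kappa=0$, and then $A=\ell V^2>0$. The operator $\alpha_\perp=\tilde\alpha-(M/A)\tilde\beta$ commutes with $b$, and
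\begin{equation}
[\alpha_\perp,b^\dagger]=[\alpha_\perp,\alpha_\perp^\dagger]=R\equiv A+\ell-|M|^2/A .
\end{equation}
Suppose that $R\ge1$. With an auxiliary vacuum mode $h$, define
\begin{equation}
e=\frac{\alpha_\perp}{R}+\sqrt{1-\frac1R}\ h,\qquad O=b-e .
\label{eq.e}
\end{equation}
We have $[e,e^\dagger]=[e,b^\dagger]=1$ and $[e,b]=0$. Therefore $O$ commutes with $b$, $b^\dagger$ and $O^\dagger$, and it can be measured on the lost atoms and on $h$. After the displacement, $n=\langle e^\dagger e\rangle=0$, since $e$ annihilates the input vacuum. The mode ends exactly in its ground state, \emph{whatever its initial state}.

The condition $R\ge1$ reads $A(A-f)\ge|M|^2$. Eqs.~(\ref{eq.f}), (\ref{eq.noise}) and (\ref{eq.UV}) give
\begin{align*}
&A(A-f)-|M|^2\\
&\quad=\ell V^2(\ell V^2-f)-fK_0(K_\tau-1)|\kappa|^2\\
&\quad=\frac{(K_\tau-1)^2}{4(K_0^2-1)}\left[\delta(\delta-2)-4K_0(K_\tau+1)|\kappa|^2\right].
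\end{align*}
Since $4K_0(K_\tau+1)+\delta(\delta-2)=\Sigma(\Sigma+2)$, the exact reset succeeds for every schedule such that
\begin{equation}
\left|\frac\kappa\mu\right|^2\le\frac{\delta(\delta-2)}{\Sigma(\Sigma+2)} .
\label{eq.criterion}
\end{equation}
The two-pulse schedule satisfies this condition for all $\delta\ge2$.

This establishes our main result. \emph{For a thermal mode with $n_0\ge1/K_0$, the minimum of $n/(n+1)$ over all protocols with lost fraction $\ell$ equals $w^2n_0/(n_0+1)$, with $w$ given by Eq.~(\ref{eq.main}). It vanishes if and only if $\ell\ge\ell_*$.}

\paragraph{Explicit protocol at threshold and finite detection efficiency.}
For $\ell=\ell_*$ the optimal measurement is simple. Let $a_1$ and $a_2$ be the components of the two outcoupled clouds on the standing wave considered. We show in Appendix~B that
\begin{equation}
O=-G\,(ia_1+a_2^\dagger),\qquad G^2=\frac{K_0-3}{2(K_0-1)} .
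\label{eq.bell}
\end{equation}
Suppose that the two clouds occupy different internal states, in which interactions are negligible. A balanced coupling between these states produces, up to a common phase, the modes $d_\pm=(a_1\pm e^{i\chi}a_2)/\sqrt2$, and
\begin{equation*}
\sqrt2\,(ia_1+a_2^\dagger)=(id_++e^{i\chi}d_+^\dagger)+(id_--e^{i\chi}d_-^\dagger).
\end{equation*}
For any $\chi$, each bracket is a single quadrature multiplied by a phase factor. We choose the coupling so that both output states are macroscopically populated. During a free flight of duration $t$, the density quadrature $x$ of a cloud becomes $x\cos\Omega t+p\sin\Omega t$, which is the mechanism of density ripples~\cite{imambekov,ripples}. Imaging each output state after a suitable flight time thus measures $O$, with no external phase reference.

If the atoms are detected with efficiency $\eta$, each $a_i$ is replaced by $\sqrt\eta\,a_i+\sqrt{1-\eta}\,h_i$, where the $h_i$ are vacuum modes. We divide the gain by $\sqrt\eta$. The operator $b-O$ then acquires the extra term $G\sqrt{(1-\eta)/\eta}\,(ih_1+h_2^\dagger)$, and
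\begin{equation}
n=\frac{1-\eta}{2\eta}\,\frac{K_0-3}{K_0-1}
\label{eq.eta}
\end{equation}
for any initial state. An efficiency $\eta\ge1/3$ is enough to obtain $n<1$, however long the wavelength.

\paragraph{Generalization to a band of modes: constant loss rate.}
The delay between the two pulses is tuned to one wave vector. A constant loss rate, as used in~\cite{schemmer2017}, needs no such tuning. In Appendix~C we show that $|\kappa/\mu|\le\Gamma/[4\omega_k(\tau)]$ in this case. By Eq.~(\ref{eq.criterion}), a mode with $\delta>2$ is then reset exactly provided that
\begin{equation}
\Gamma\le4\,\omega_k(\tau)\sqrt{\frac{\delta(\delta-2)}{\Sigma(\Sigma+2)}} .
\label{eq.rate}
\end{equation}
In terms of the initial healing length $l_h=\hbar/\sqrt{mg\rho(0)}$, the condition $\delta>2$ reads
\begin{equation}
|k|\,l_h<\frac{\ell}{\sqrt{4-2\ell}} .
\label{eq.band}
\end{equation}
A finite gas has finitely many modes $k\neq0$ in this band, so a single rate $\Gamma>0$ satisfies Eq.~(\ref{eq.rate}) for all of them. Their operators $O$ involve different Fourier components and can be measured together. All these modes are therefore brought to the ground state by the same lost atoms, while Eq.~(\ref{eq.threshold}) shows that no mode beyond the edge of the band can be. For $\ell\ll1$ and $\delta\gg2$, one has $\delta/\Sigma\simeq\ell/4$, and Eq.~(\ref{eq.rate}) only requires $\omega_k\tau\gtrsim1$.

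\paragraph{Generalization to a trapped gas.}
We finally consider an arbitrary trapping potential, in any dimension. As in~\cite{schemmer2017}, we divide space into a finite number of cells and keep $g(t)f(t)$ constant. The shape of the density profile and the Bogoliubov modes are then time independent. The modes have frequencies $\omega_j>0$ and annihilation operators
\begin{equation}
b_j=\int\!dz\,\big(u_j^*\,\delta\psi+v_j^*\,\delta\psi^\dagger\big),
\end{equation}
where $\delta\psi=\delta\rho/(2\sqrt\rho)+i\sqrt\rho\,\theta$ and $\int(u_j^*u_l-v_j^*v_l)=\delta_{jl}$. Within a degenerate level, we use a basis that diagonalizes the matrix $\int v_j^*v_l$. We set
\begin{equation}
U_j^2=\int\!dz\,|u_j|^2,\qquad V_j^2=\int\!dz\,|v_j|^2 .
\label{eq.UVtrap}
\end{equation}

For every schedule, mode $j$ obeys Eq.~(\ref{eq.map}) with $\kappa=0$ and $A=\ell V_j^2$ (Appendix~D). The bound (\ref{eq.bound}) therefore holds for any $n_0>0$, with $U_j$ and $V_j$ inserted in Eq.~(\ref{eq.w}). The difficulty raised in~\cite{schemmer2017} is that the spatial profiles of the modes overlap, so that their noises are correlated. In Appendix~D we construct a schedule of finite duration that cancels all these correlations exactly. With it, \emph{every mode attains its own bound in the same run}. In particular, mode $j$ can be brought to its ground state if and only if $V_j\ge\sqrt f\,U_j$, that is
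\begin{equation}
\ell\ \ge\ \left(\int\!dz\,|u_j|^2\right)^{-1}.
\label{eq.trap}
\end{equation}
For a uniform gas the right-hand side is $4K/(K+1)^2$. For phonons it is small, so that $g$ has to be raised only slightly.

\paragraph{Discussion.}
We have found the smallest loss needed to reach a given occupation by feedback on the lost atoms, together with protocols that achieve it. For small losses, Eq.~(\ref{eq.main}) gives $\ln(1/w^2)\simeq K_0\ell$, to be compared with $\ell/K_0$ in Eq.~(\ref{eq.old}). Each lost atom is thus $K_0^2$ times more effective than when only its position is recorded.

Consider the example of~\cite{schemmer2017}, with $kl_h=0.1$ and $k_BT=1.1\,g\rho$, so that $K_0\simeq20$ and $n_0\simeq10.5$. According to Eq.~(\ref{eq.old}), reaching $n=1$ leaves a fraction $f\simeq6\times10^{-6}$ of the atoms and multiplies the interaction parameter $mg/(\hbar^2\rho)$ by $3\times10^{10}$. According to Eq.~(\ref{eq.main}), the same occupation is obtained at fixed $g$ with $\delta\simeq0.3$, which keeps $97\%$ of the atoms. The exact ground state is obtained while keeping $81\%$. With the same loss and $\eta=1/2$, Eq.~(\ref{eq.eta}) gives $n\simeq0.45$.

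These results are exact within the linearized theory, which we apply both to the gas and to the lost atoms. In one dimension, the linear description of the free flight requires a wavelength shorter than the phase coherence length~\cite{ripples}. This holds for weak enough interactions at fixed $kl_h$ and $k_BT/g\rho$. The coupling between modes must also be negligible during the flight, which lasts a time of order $K/\omega_k$. This is shorter than the cooling time $K/\Gamma$ of~\cite{schemmer2017}, where $\Gamma\ll\omega_k$.

The lower bound does not cover energy-selective outcoupling, parametric driving, reinjection of the lost atoms, or a loss rate that depends on the measurement results. We do not claim that Eq.~(\ref{eq.eta}) is optimal for $\eta<1$, and we have not minimized the duration of the schedule used in a trap. Finally, the multimode measurements need only linear atom optics and counting (Appendix~E), but they mix atoms lost at many different times. The two-pulse protocol is the natural one to try first.

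\appendix

\section*{Appendix A: Proof of the lower bound}

We assume Eq.~(\ref{eq.map}), a thermal initial state with $n_0>0$, and $A\le\ell V^2-f|\kappa|^2/n_0$. There is nothing to prove if $w=0$, so we take $w>0$.

\emph{Reduction to a final displacement.} The dynamics is linear and the schedule is fixed. A displacement applied during the run is therefore equivalent to a known displacement of the final gas and of the atoms lost later. The latter can be included in the definition of the subsequent measurements. Any protocol thus has the same effect as the evolution without feedback, followed by one measurement on all the lost atoms and by a displacement that depends on its result.

\emph{An inequality for two modes.} Let $b$ and $c$ be independent bosonic modes in an arbitrary state, with occupations $n_b$ and $n_c$. Write $\|X\|=\langle X^\dagger X\rangle^{1/2}$, and let $Z=b-\lambda c^\dagger$, with $\lambda>0$ and $\lambda\sqrt{n_b}\le\sqrt{n_b+1}$. Then
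\begin{equation}
\|Z\|\ \ge\ F(n_b)\equiv\lambda\sqrt{n_b+1}-\sqrt{n_b}.
\tag{A1}
\end{equation}
If $n_c\ge n_b$, this follows from the triangle inequality $\|Z\|\ge\lambda\|c^\dagger\|-\|b\|$. If $n_c<n_b$, the triangle inequality gives $\|Z^\dagger\|\ge\sqrt{n_b+1}-\lambda\sqrt{n_b}\ge0$. Since $[Z,Z^\dagger]=1-\lambda^2$, we get
\begin{equation*}
\|Z\|^2\ge(\sqrt{n_b+1}-\lambda\sqrt{n_b})^2-1+\lambda^2=F(n_b)^2 .
\end{equation*}

\emph{Choice of $\lambda$.} Put $s_0^2=n_0/(n_0+1)$, $s=ws_0$ and $n_*=s^2/(1-s^2)$. We have to show that $n\ge n_*$. Eq.~(\ref{eq.w}) gives
\begin{equation*}
\sqrt f-w=\frac{\ell V}{U-\sqrt fV},\qquad 1-w^2=\frac{\ell}{(U-\sqrt fV)^2}.
\end{equation*}
The number $y=(\sqrt f-w)/(1-w^2)$ therefore satisfies $y\ge0$ and $\ell V^2=y^2(1-w^2)$. Also $y\le\sqrt f$, because $\sqrt f\,w\le1$. We choose
\begin{equation*}
\lambda=\sqrt f\,s_0+y\,(s_0^{-1}-s_0).
\end{equation*}
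Then $\lambda s\le\lambda s_0\le\sqrt f<1$. Hence Eq.~(A1) applies for $n_b\le n_*$, and $F$ is strictly decreasing on $[0,n_*]$. Moreover $\lambda-s=y(1-s^2)/s_0$, so that $F(n_*)\ge0$ and
\begin{equation}
F(n_*)^2=\frac{(\lambda-s)^2}{1-s^2}=y^2(s_0^{-2}-w^2)=\ell V^2+\frac{y^2}{n_0}.
\tag{A2}
\end{equation}

\emph{Upper bound on $\|Z\|$.} We purify the initial state with a fictitious mode $c_0$. The pair is in a two-mode squeezed vacuum, with $\langle c_0^\dagger c_0\rangle=n_0$ and $\langle b_0c_0\rangle=\sqrt{n_0(n_0+1)}$. For $Z_0=\sqrt f\,b_0-\lambda c_0^\dagger$ we have $\langle Z_0^2\rangle=0$ and
\begin{align*}
\|Z_0\|^2&=\frac{(\lambda-\sqrt f s_0)^2}{1-s_0^2}=\frac{y^2}{n_0},\\
\|Z_0^\dagger\|^2&=\frac{(\sqrt f-\lambda s_0)^2}{1-s_0^2}=\frac{(\sqrt f-y)^2}{n_0+1}.
\end{align*}
As $0\le y\le\sqrt f$, these two quantities sum to at most $f/n_0$. Now define the bosonic mode $c$ by $c^\dagger=\mu c_0^\dagger+\kappa c_0$. By Eq.~(\ref{eq.map}), $Z=b-\lambda c^\dagger=\mu Z_0+\kappa Z_0^\dagger+B$. Using the assumption on $A$ and Eq.~(A2),
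\begin{align}
\|Z\|^2&=A+\|Z_0\|^2+|\kappa|^2\big(\|Z_0\|^2+\|Z_0^\dagger\|^2\big)\nonumber\\
&\le\ell V^2+y^2/n_0=F(n_*)^2 .
\tag{A3}
\end{align}

\emph{Effect of the measurement.} A measurement on the lost atoms decomposes the state of $(b,c)$ into a mixture of conditional states. Displace each of them so that $\langle b\rangle=\langle c\rangle=0$, and average over the results. In the state obtained, $\|Z\|^2$ is lowered by the average of the squared modulus of the conditional mean of $Z$, so Eq.~(A3) still holds. The occupation $n_b$ of this state is at most $n$, because subtracting the conditional mean is the displacement that minimizes $\langle b^\dagger b\rangle$. If $n_b<n_*$, Eq.~(A1) gives $\|Z\|\ge F(n_b)>F(n_*)$, which contradicts Eq.~(A3). Hence $n\ge n_b\ge n_*$, which is Eq.~(\ref{eq.bound}).

\section*{Appendix B: Two-pulse sequence at threshold}

Pulse $i$ changes $a$ into $t_ia+r_ia_i^{\rm in}$ and emits $a_i=r_ia-t_ia_i^{\rm in}$, with $t_i^2+r_i^2=1$. For $\delta=2$, put $\Lambda=K_0-1=K_\tau+1$. Then $K_1^2=\Lambda^2-1$ and $G^2=(\Lambda-2)/(2\Lambda)$. Since $K^2-1$ is proportional to the density,
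\begin{align*}
t_1^2&=\frac{\Lambda^2-2}{\Lambda(\Lambda+2)},&r_1^2&=\frac{2K_0}{\Lambda(\Lambda+2)},\\
t_2^2&=\frac{\Lambda(\Lambda-2)}{\Lambda^2-2},&r_2^2&=\frac{2K_\tau}{\Lambda^2-2}.
\end{align*}
These values imply
\begin{gather*}
Gt_2=\frac{r_2(\Lambda-2)}{2\sqrt{K_\tau}},\qquad Gr_2=\frac{t_2\sqrt{K_\tau}}{\Lambda},\\
Gr_1=\frac{t_1t_2\sqrt{K_0}}{\Lambda}.
\end{gather*}
Let $a$ be the initial operator and $a'=t_1a+r_1a_1^{\rm in}$. After the quarter period and the second pulse,
\begin{align*}
b={}&-\frac{it_2}{2\sqrt{K_0}}\big[(\Lambda+2)a'+\Lambda a'^\dagger\big]\\
&+\frac{r_2}{2\sqrt{K_\tau}}\big[\Lambda a_2^{\rm in}+(\Lambda-2)a_2^{{\rm in}\dagger}\big],\\
a_2^\dagger={}&\frac{ir_2}{2K_1}\big[(\Lambda^2-2)a'+\Lambda^2a'^\dagger\big]-t_2a_2^{{\rm in}\dagger}.
\end{align*}
In $b+Ga_2^\dagger$, the first relation for $G$ cancels $a_2^{{\rm in}\dagger}$ and the second cancels $a'^\dagger$. The coefficient of $a'$ is $-it_2\sqrt{K_0}/\Lambda$, which equals $-iGr_1/t_1$ by the third relation. Adding $iGa_1$ removes $a$, and leaves
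\begin{equation*}
b+G(ia_1+a_2^\dagger)=-\frac{iG}{t_1}\,a_1^{\rm in}+\frac{r_2\Lambda}{2\sqrt{K_\tau}}\,a_2^{\rm in}.
\end{equation*}
The right-hand side annihilates the input vacuum, which proves that the operator (\ref{eq.bell}) gives an exact reset.

\section*{Appendix C: Non-adiabaticity for a constant loss rate}

The bound $|\kappa/\mu|\le\Gamma/[4\omega_k(\tau)]$ is trivial for $\Gamma\ge4\omega_k(\tau)$, so we assume $\Gamma<4\omega_k(\tau)$. The map $b_0\mapsto\mu b_0+\kappa b_0^*$ is the flow of the classical equation
\begin{equation*}
\dot b=-i\omega_kb+\zeta b^*,\qquad \zeta=\frac{\dot K}{2K}=-\frac\Gamma4\left(1-K^{-2}\right).
\end{equation*}
Its norm, as a real-linear map of the complex plane, is $|\mu|+|\kappa|$. Define $\xi(t)$ by $\tanh2\xi=\zeta/\omega_k$, and let $b'=b\cosh\xi+ib^*\sinh\xi$. Substitution gives
\begin{equation*}
\dot b'=-i\sqrt{\omega_k^2-\zeta^2}\;b'+i\dot\xi\,b'^*,
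\end{equation*}
so that $d|b'|/dt\le|\dot\xi||b'|$. The change of variable and its inverse have norm $e^{|\xi|}$. Therefore
\begin{equation*}
\ln(|\mu|+|\kappa|)\le|\xi(0)|+\int_0^\tau\!|\dot\xi|\,dt+|\xi(\tau)| .
\end{equation*}
The ratio $|\zeta|/\omega_k$ is proportional to $K^{-1}-K^{-3}$, which has a single maximum for $K>1$, and $K(t)$ is monotonic. The right-hand side thus equals $2\max_t|\xi|$. Taking the hyperbolic tangent of both sides,
\begin{equation*}
\left|\frac\kappa\mu\right|\le\max_t\frac{|\zeta|}{\omega_k}\le\frac{\Gamma}{4\omega_k(\tau)} .
\end{equation*}

\section*{Appendix D: Decoupling of the modes of a trapped gas}

The linearized Hamiltonian is $\sum_j\hbar\omega_jb_j^\dagger b_j$ plus a term proportional to $P^2$. Here $P$ is proportional to the fluctuation of the total atom number, and its conjugate $Q$ to the global phase~\cite{lewenstein,mora}. Uniform losses add $-\Gamma\delta\psi/2+\sqrt\Gamma\psi_{\rm in}$ to the equation for $\delta\psi$. The damping term does not mix the modes, and integration gives
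\begin{equation*}
b_j(\tau)=\sqrt f\,e^{-i\omega_j\tau}b_j(0)+\tilde\alpha_j+\tilde\beta_j^\dagger ,
\end{equation*}
with
\begin{align*}
\tilde\alpha_j&=\int\!dt\,dz\,\sqrt{\ell W(t)}\,e^{-i\omega_j(\tau-t)}u_j^*\,\psi_{\rm in},\\
\tilde\beta_j&=\int\!dt\,dz\,\sqrt{\ell W(t)}\,e^{i\omega_j(\tau-t)}v_j\,\psi_{\rm in}.
\end{align*}
The weight $W(t)=\Gamma(t)f/[\ell f(t)]$ is a probability density on $[0,\tau]$. Conversely, any probability density is realized by the schedule
\begin{equation*}
\frac1{f(t)}=1+\frac\ell f\int_0^tW(t')\,dt' .
\end{equation*}
With $\hat W(\nu)=\int dt\,W(t)e^{-i\nu(\tau-t)}$, the commutators are
\begin{align*}
[\tilde\alpha_j,\tilde\alpha_l^\dagger]&=\ell\,\hat W(\omega_j-\omega_l)\textstyle\int u_j^*u_l,\\
[\tilde\beta_j,\tilde\beta_l^\dagger]&=\ell\,\hat W(\omega_l-\omega_j)\textstyle\int v_jv_l^*,\\
[\tilde\alpha_j,\tilde\beta_l^\dagger]&=\ell\,\hat W(\omega_j+\omega_l)\textstyle\int u_j^*v_l^* .
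\end{align*}
The second line, for $l=j$, gives $A=\ell V_j^2$ for every schedule.

The noise in $P(\tau)$ and $Q(\tau)$ has a similar form, with the oscillating factor replaced by a polynomial of degree at most one in $t$. Its commutators with $\tilde\alpha_j$ and $\tilde\beta_j$ are therefore combinations of $\hat W(\pm\omega_j)$ and $\hat W'(\pm\omega_j)$.

We take for $W$ the convolution of the uniform densities on $[0,2\pi/\nu]$, where $\nu$ runs once over the nonzero values of $|\omega_j\pm\omega_l|$ and twice over the $\omega_j$. There are finitely many factors, so $\tau$ is finite. The function $\hat W$ vanishes at all the nonzero sum and difference frequencies, and has double zeros at $\pm\omega_j$. For $\omega_j=\omega_l$ and $j\ne l$, the integrals $\int v_j^*v_l$ and $\int u_j^*u_l$ vanish by our choice of basis. All the $\tilde\alpha_j$ and $\tilde\beta_j$ are thus mutually orthogonal, and they commute with $P(\tau)$ and $Q(\tau)$.

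Each mode now obeys Eq.~(\ref{eq.normal}) with its own pair of vacuum modes. (If $V_j=0$, an auxiliary vacuum mode plays the role of $\beta_j$.) For $V_j\le\sqrt f\,U_j$, we build $O_j$ from Eq.~(\ref{eq.ED}) and obtain Eq.~(\ref{eq.ach}). Otherwise $R=\ell U_j^2>1$, and Eq.~(\ref{eq.e}) gives $n=0$. These operators and their adjoints commute with one another and with all the final operators of the gas. They can therefore be measured together on the lost atoms, and all modes saturate Eq.~(\ref{eq.bound}).

\section*{Appendix E: Reduction to atom counting}

Each measured quantity has the form $d[\varphi]+d[\varphi]^\dagger$, where $d[\varphi]$ is the fluctuation of the output field, auxiliary modes included, in the single-atom mode $\varphi$. Two such quantities commute if and only if the scalar product of their wavefunctions is real. The linearized number of lost atoms has the same form, with $\varphi$ equal to the mean output field $\varphi_0$. It is the difference between the initial and final atom numbers of the gas, both of which commute with all the operators $O$ used above.

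The measured wavefunctions and $\varphi_0$ thus span a real vector space on which the scalar product is real. We choose an orthonormal basis of this space in which all the components of $\varphi_0$ are nonzero. The number of atoms in each basis mode then gives, to linear order, the quadrature of that mode, and the real and imaginary parts of the operators $O$ are linear combinations of these quadratures. Each of our measurements is therefore a single-atom unitary transformation followed by counting.

\end{document}
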